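\documentclass{amsart}
\usepackage[left=2.65cm,right=2.65cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\id}{Id}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[An explicit isolated steady Euler flow]{An explicit isolated steady solution\\ of the 3D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enciso, Kepplinger and Peralta-Salas proved that some closed Riemannian three-manifolds carry smooth steady Euler flows that are isolated in the $C^1$-topology. We give a short, self-contained proof of this theorem, in which the manifold, the metric and the flow are explicit: the flow is the suspension of Arnold's cat map. Since this field is harmonic, Stokes' theorem replaces the contact geometry and the spectral perturbation theory of the original argument. The only dynamical input is one application of the contraction principle.
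\end{abstract}

\maketitle

\section{Introduction}

A steady Euler flow on a closed, connected, oriented Riemannian $3$-manifold $(M,g)$ is a $C^1$ vector field $v$ such that
\[
\nabla_v v=-\nabla p\,,\qquad \Div v=0
\]
for some $C^1$ function $p$. In terms of the Bernoulli function $F:=p+\frac12|v|^2$, the first equation reads
\begin{equation}\label{E.Euler}
v\times\curl v=\nabla F\,.
\end{equation}
Here $\curl v$ is defined by $dv^\flat=i_{\curl v}\,\mu$, where $v^\flat:=g(v,\cdot)$ and $\mu$ is the volume form.

Steady flows tend to come in large families. In two dimensions, Choffrut and \v{S}ver\'ak~\cite{CS} parametrized the equilibria near a nondegenerate one on an annulus by an infinite-dimensional set of distribution functions, and Constantin, Drivas and Ginsberg~\cite{CDG} showed that suitable equilibria survive deformations of the domain. Drivas and Elgindi~\cite[Problem~1]{DE} proposed to show that sufficiently regular planar equilibria are never isolated. Isolated ones with discontinuous vorticity were recently found by Enciso, Fern\'andez and Nualart~\cite{EFN}. As every multiple of a steady flow is steady, one has to discount this symmetry:

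\begin{definition*}
We call a steady Euler flow $v_0$ \emph{isolated in $C^1$} when it has a $C^1$-neighborhood in which all steady Euler flows are constant multiples of~$v_0$.
\end{definition*}

In three dimensions, Enciso, Kepplinger and Peralta-Salas~\cite[Theorem~1]{EKP} proved that there is a smooth closed Riemannian manifold with a smooth steady flow that is isolated in~$C^1$. They start from an Anosov Reeb field, which satisfies $\curl v_0=2v_0$ for every metric compatible with its contact form. The stability and ergodicity of Anosov flows force nearby steady states to be curl eigenfields. Most of the work then goes into showing, by perturbation theory on the Fr\'echet manifold of metrics, that the eigenvalue~$2$ is simple for a generic compatible metric.

The purpose of this note is to prove their theorem directly, on an explicit example. Let $\TT^2:=\RR^2/\ZZ^2$ and set
\begin{equation}\label{E.M}
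A:=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
M:=\frac{\TT^2\times\RR}{(x,z+1)\sim(Ax,z)}\,,\qquad
g:=|A^z\,dx|^2+dz^2\,.
\end{equation}
The powers $A^z$ make sense because $A$ is symmetric and positive definite, and $|\cdot|$ is the Euclidean norm.

\begin{theorem}\label{T.main}
On the smooth closed Riemannian $3$-manifold~\eqref{E.M}, the field $v_0:=\pd_z$ is a smooth steady Euler flow that is isolated in~$C^1$.
\end{theorem}

The idea is to work with the curl eigenvalue~$0$. Its multiplicity on divergence-free fields is the first Betti number of~$M$, which is~$1$, so there is no need to perturb the metric. As in~\cite{EKP}, a steady flow $v$ near $v_0$ has no nonconstant first integrals, and hence $\curl v=fv$ with $f$ constant. But $v$ has positive flux through the torus $\{z=0\}$, while a curl has none. Thus $f=0$, and $v$ is a harmonic field, so a multiple of~$v_0$. The details are in Section~\ref{S.proof}, and the statement about first integrals is proved in Section~\ref{S.integrals}. Neither section uses any theorem about Anosov flows or about the spectrum of curl.

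The ingredients are classical. The manifold and its harmonic field are Arnold's example of a steady flow with exponential stretching~\cite{A72}, well known from dynamo theory~\cite{AZRS,AK}. The use of $F$ and $f$ as first integrals also goes back to Arnold (see~\cite[Chapter~II]{AK}), and its application to isolation is due to~\cite{EKP}. Section~\ref{S.integrals} is a special case of the shadowing argument of Anosov and Bowen, in its standard fixed point form (see, e.g.,~\cite{MS}), followed by Hopf's observation that a continuous invariant function takes the same value on asymptotic orbits. What appears to be new is that Arnold's example is isolated, and that this can be seen with so little machinery.

The argument of~\cite{EKP} applies to any Anosov Reeb field. That statement is not needed for Theorem~\ref{T.main}, but it too has a short proof, which we record in the Appendix.

\section{The cat map suspension: proof of Theorem~\ref{T.main}}\label{S.proof}

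The manifold $M$ is the quotient of $\RR^2\times\RR$ by the group $\Gamma$ generated by
\[
\tau_k(x,z):=(x+k,z)\quad(k\in\ZZ^2)\,,\qquad \sigma(x,z):=(Ax,z-1)\,.
\]
These maps preserve $g$, $\pd_z$, $dz$ and the orientation, so all of these descend to~$M$. We use the same notation for objects on $M$ and for their lifts. Since $\det A^z=1$, the volume form is $\mu=dx_1\wedge dx_2\wedge dz$, and hence $\Div v_0=0$. Moreover $v_0^\flat=dz$ is closed, so $\curl v_0=0$. Thus $v_0$ solves~\eqref{E.Euler} with constant~$F$.

By a \emph{first integral} of a vector field we mean a continuous function that is constant along each of its orbits. The following lemma is proved in the next section.

\begin{lemma}\label{L.integrals}
There is a $C^1$-neighborhood $\cU$ of $v_0$ such that every $v\in\cU$ satisfies $dz(v)>0$ and has only constant first integrals.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T.main}]
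Let $v\in\cU$ be a steady Euler flow.

\smallskip\noindent\emph{Step 1: $\curl v=fv$ for a constant $f$.}
By~\eqref{E.Euler}, $F$ is a first integral of $v$, so it is constant and $v\times\curl v=0$. Since $v$ has no zeros, $\curl v=fv$ for a continuous function~$f$. It suffices to check that $f$ is a first integral too. If $v$ is $C^2$, this is the identity $0=\Div\curl v=df(v)$. If $v$ is only $C^1$, we use the weak form of this identity,
\[
\int_M f\,d\psi(v)\,\mu=\int_M d\psi\wedge dv^\flat=0\,,
\]
which holds for smooth $\psi$ by Stokes' theorem, and for $\psi\in C^1(M)$ by density. Replacing $\psi$ by $\psi\circ\varphi_t$, where $\varphi_t$ is the flow of~$v$, we find that $\int_M f\,(\psi\circ\varphi_t)\,\mu$ does not depend on~$t$. As $\varphi_t$ preserves~$\mu$ and $\psi$ is arbitrary, $f\circ\varphi_{-t}=f$.

\smallskip\noindent\emph{Step 2: $f=0$.}
Stokes' theorem on the torus $\Sigma:=\{z=0\}$ gives
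\[
0=\int_\Sigma dv^\flat=f\int_\Sigma i_v\mu=f\int_\Sigma dz(v)\,dx_1\wedge dx_2\,,
\]
and the last integral is positive.

\smallskip\noindent\emph{Step 3: $v$ is a constant multiple of $v_0$.}
The form $v^\flat$ is closed, so $v^\flat=dU$ on $\RR^2\times\RR$. For each $\gamma\in\Gamma$, the difference $\chi(\gamma):=U\circ\gamma-U$ is a constant, and $\chi:\Gamma\to\RR$ is a homomorphism. Since $\sigma\tau_k\sigma^{-1}=\tau_{Ak}$, we have $\chi(\tau_{(A-\id)k})=0$ for all $k\in\ZZ^2$. As $\det(A-\id)=-1$, this means that $\chi$ vanishes on all the translations. Therefore $u:=U-cz$, with $c:=-\chi(\sigma)$, is a function on~$M$, and $v-cv_0=\nabla u$. This field is divergence-free, so
\[
\int_M|v-cv_0|^2\,\mu=-\int_M u\,\Div(v-cv_0)\,\mu=0\,.\qedhere
\]
\end{proof}

\begin{remark}
If $A$ is replaced by the identity, then $M$ is a flat torus and $\pd_z$ is still harmonic. However, it is no longer isolated, because all the shears $V(x)\,\pd_z$ are steady. The hyperbolicity of~$A$ enters through Lemma~\ref{L.integrals}, which rules out perturbations of this kind.
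\end{remark}

\section{First integrals: proof of Lemma~\ref{L.integrals}}\label{S.integrals}

We pass to the return map on $\{z=0\}$, and show that any two of its orbits are joined by a third one, asymptotic to the first in the future and to the second in the past. In this section $\RR^2$ carries the Euclidean norm. The eigenvalues of $A$ are $\lambda_\pm=\frac12(3\pm\sqrt5)$, so $\|A\|<3$ and $|1-\lambda_\pm|>\frac12$.

If $dz(v)>0$, the orbits of $v$ in $\RR^2\times\RR$ are the graphs of the solutions of
\begin{equation}\label{E.ODE}
\frac{dx}{dz}=b(x,z)\,,\qquad b:=\frac{dx(v)}{dz(v)}\,.
\end{equation}
These solutions exist for all $z$, since $b$ is $C^1$ and periodic in~$x$. Let $\cU$ be the set of $C^1$ fields on $M$ with $dz(v)>0$ and $\|D_xb\|<\frac17$ for $0\leq z\leq1$. This is a $C^1$-neighborhood of~$v_0$, for which $b=0$.

Fix $v\in\cU$, and let $\Phi:\RR^2\to\RR^2$ be the bijection $x(0)\mapsto x(1)$ defined by~\eqref{E.ODE}. By Gr\"onwall's inequality, $\Phi-\id$ has Lipschitz constant at most $e^{1/7}-1\leq\frac16$. Hence the return map $P:=A\circ\Phi$ can be written as
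\[
P(x)=Ax+\phi(x)\,,\qquad |\phi(x)-\phi(x')|\leq\tfrac12|x-x'|\,.
\]
Let $G$ be a first integral of $v$ on $M$. The function $h(x):=G(x,0)$ is periodic, hence uniformly continuous, and
\[
h(x)=G(\Phi(x),1)=G(A\Phi(x),0)=h(P(x))\,.
\]
Every orbit meets $\{z=0\}$, so it is enough to prove that $h(a)=h(a')$ for any $a,a'\in\RR^2$.

Set $y_n:=P^n(a)$ for $n\geq0$ and $y_n:=P^n(a')$ for $n<0$. We look for an orbit of $P$ of the form $(y_n+w_n)_{n\in\ZZ}$ with $w\in\ell^2:=\ell^2(\ZZ;\RR^2)$. The condition $y_{n+1}+w_{n+1}=P(y_n+w_n)$ reads $Lw=N(w)$, where
\[
(Lw)_n:=w_{n+1}-Aw_n\,,\qquad
N(w)_n:=\phi(y_n+w_n)-\phi(y_n)+P(y_n)-y_{n+1}\,.
\]
Since $P(y_n)=y_{n+1}$ for all $n\neq-1$, the map $N$ sends $\ell^2$ to itself, with Lipschitz constant at most~$\frac12$. In an orthonormal eigenbasis of~$A$, the operator $L$ is the direct sum of $S-\lambda_+$ and $S-\lambda_-$, where $S$ is the shift. As $\|S\|=\|S^{-1}\|=1$, the Neumann series shows that both summands are invertible and that
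\[
\|L^{-1}\|\leq\max_\pm\frac1{|1-\lambda_\pm|}<2\,.
\]
Thus $L^{-1}N$ is a contraction of $\ell^2$. Let $w$ be its fixed point.

Because $h\circ P=h$, the number $h(y_n+w_n)$ does not depend on~$n$, while $h(y_n)$ equals $h(a)$ for $n\geq0$ and $h(a')$ for $n<0$. Since $w_n\to0$ as $n\to\pm\infty$ and $h$ is uniformly continuous,
\[
h(a)=\lim_{n\to+\infty}h(y_n+w_n)=\lim_{n\to-\infty}h(y_n+w_n)=h(a')\,.
\]
This proves Lemma~\ref{L.integrals}, and completes the proof of Theorem~\ref{T.main}.\qed

\appendix

\section{Anosov Reeb fields}

This appendix plays no role in the proof of Theorem~\ref{T.main}. Here we reprove~\cite[Theorem~3]{EKP}:

\begin{theorem}\label{T.Reeb}
If the Reeb field $R$ of a smooth contact form $\alpha$ on a closed connected $3$-manifold $M$ is Anosov, then $R$ is a steady Euler flow, isolated in $C^1$, for some smooth metric on~$M$.
\end{theorem}

Put $\mu:=\frac12\alpha\wedge d\alpha$, and call a smooth metric $g$ \emph{compatible} if $g(R,\cdot)=\alpha$ and its volume form is~$\mu$. One obtains such metrics by declaring $R$ to be a unit normal to $\ker\alpha$ and rescaling any metric on $\ker\alpha$. Since $d\alpha=2\,i_R\mu$, the field $R$ lies in $E(g):=\ker(\curl_g-2)$ for every compatible~$g$. By ellipticity, $E(g)$ is finite-dimensional and consists of smooth fields. The next proof uses the same first-order variation of the metric as~\cite{EKP}, but replaces the eigenvalue splitting theory by a minimality argument.

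\begin{proposition}\label{P.simple}
If $g$ minimizes $\dim E(g)$ among compatible metrics, then $E(g)=\RR R$.
\end{proposition}

\begin{proof}
Let $k:=\dim E(g)$ and $u\in E(g)$. Denote by $\Pi$ the orthogonal projection onto $\ker\alpha$, and set
\[
w:=\Pi u\,,\qquad H:=g(w,\cdot)\,w-\tfrac12|w|^2\,\Pi\,,\qquad g_t:=g(e^{tH}\cdot,\cdot)\,.
\]
The endomorphism $H$ is symmetric and traceless and $HR=0$, so the metrics $g_t$ are compatible. By minimality, $E(g_t)$ contains $k$ fields that are orthonormal in $L^2(g_t)$. They are divergence-free, so the elliptic estimate for $(\curl,\Div)$ bounds them in~$H^1$, uniformly for $|t|\leq1$. By Rellich's theorem, along a sequence of positive $t_j\to0$ they converge in $L^2$ to $k$ orthonormal elements of $E(g)$, that is, to a basis. Hence $u$ is the $L^2$-limit of some fields $u_j\in E(g_{t_j})$.

The $1$-forms $\theta:=g(u,\cdot)$ and $\theta_j:=g_{t_j}(u_j,\cdot)$ satisfy $d\theta=2\,i_u\mu$ and $d\theta_j=2\,i_{u_j}\mu$. By Stokes' theorem,
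\[
0=\frac1{2t_j}\int_M(\theta_j\wedge d\theta-\theta\wedge d\theta_j)
=\int_M\frac{g_{t_j}-g}{t_j}(u,u_j)\,\mu
\;\longrightarrow\;\int_M g(Hu,u)\,\mu=\frac12\int_M|w|^4\,\mu\,.
\]
So $w=0$ and $u=\rho R$ for some function~$\rho$. The equation $d\theta=2\,i_u\mu$ now reads $d\rho\wedge\alpha=0$. Thus $d\rho=s\alpha$ for some function $s$, and $0=d(d\rho\wedge\alpha)=-s\,\alpha\wedge d\alpha$. Hence $\rho$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Reeb}]
Take $g$ as in Proposition~\ref{P.simple}. Since $\curl R=2R$, the field $R$ is steady. We conclude as in~\cite{EKP}, using two theorems of Anosov~\cite{An,FH}. First, a smooth volume-preserving Anosov flow on a closed connected manifold is ergodic, so $R$ has a dense orbit. Second, for every field $v$ that is sufficiently $C^1$-close to $R$ there is a homeomorphism of $M$ taking the orbits of $R$ onto those of~$v$. Such a field $v$ therefore has only constant first integrals. If it is steady, Step~1 in Section~\ref{S.proof} gives $\curl v=fv$ with $f$ constant, and $f$ is close to $2$ because $v$ is $C^1$-close to~$R$. As $f^2$ is an eigenvalue of the Hodge Laplacian, whose spectrum is discrete, $f=2$ if $v$ is close enough to~$R$. Hence $v\in E(g)=\RR R$.
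\end{proof}

\begin{thebibliography}{99}

\bibitem{An}
D.V. Anosov, \emph{Geodesic flows on closed Riemannian manifolds of negative curvature}, Proc. Steklov Inst. Math. \textbf{90} (1967).

\bibitem{A72}
V.I. Arnold, \emph{Notes on the three-dimensional flow pattern of a perfect fluid in the presence of a small perturbation of the initial velocity field}, J. Appl. Math. Mech. \textbf{36} (1972), 236--242.

\bibitem{AK}
V.I. Arnold and B.A. Khesin, \emph{Topological methods in hydrodynamics}, Springer, New York, 1998.

\bibitem{AZRS}
V.I. Arnold, Ya.B. Zeldovich, A.A. Ruzmaikin and D.D. Sokolov, \emph{A magnetic field in a stationary flow with stretching in Riemannian space}, Sov. Phys. JETP \textbf{54} (1981), 1083--1086.

\bibitem{CS}
A. Choffrut and V. \v{S}ver\'ak, \emph{Local structure of the set of steady-state solutions to the 2D incompressible Euler equations}, Geom. Funct. Anal. \textbf{22} (2012), 136--201.

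\bibitem{CDG}
P. Constantin, T.D. Drivas and D. Ginsberg, \emph{Flexibility and rigidity in steady fluid motion}, Comm. Math. Phys. \textbf{385} (2021), 521--563.

\bibitem{DE}
T.D. Drivas and T.M. Elgindi, \emph{Singularity formation in the incompressible Euler equation in finite and infinite time}, EMS Surv. Math. Sci. \textbf{10} (2023), 1--100.

\bibitem{EFN}
A. Enciso, A.J. Fern\'andez and M. Nualart, \emph{Isolated yet highly unstable 2D Euler equilibria}, arXiv:2611.09444.

\bibitem{EKP}
A. Enciso, W. Kepplinger and D. Peralta-Salas, \emph{Isolated steady solutions of the 3D Euler equations}, Proc. Natl. Acad. Sci. USA \textbf{122} (2025), e2414730122. Theorem numbers refer to arXiv:2407.12938.

\bibitem{FH}
T. Fisher and B. Hasselblatt, \emph{Hyperbolic flows}, EMS Publishing House, 2019.

\bibitem{MS}
K.R. Meyer and G.R. Sell, \emph{An analytic proof of the shadowing lemma}, Funkcial. Ekvac. \textbf{30} (1987), 127--133.

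\end{thebibliography}

\end{document}
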